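# Two particles with isotropic spin-orbit coupling at arbitrary total momentum: Closed-form scattering solution and threshold laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Blume [Phys. Rev. A **94**, 022706 (2016)] solved the zero-range scattering problem for two spin-1/2 particles with isotropic spin-orbit coupling of strength $k_{\rm so}$ and vanishing total momentum $P$. They found that the $J=0$ and $1$ partial cross sections approach $2\pi/k_{\rm so}^2$ at the lowest threshold. The present work removes the restriction on $P$. The zero-range $T$ matrix is obtained in terms of square roots and logarithms for every energy, total momentum and mass ratio. The number of dimers that exist for all scattering lengths is four for $P=0$, three for $0<P<2k_{\rm so}$, one for $P=2k_{\rm so}$, and zero beyond. For $0<P<2k_{\rm so}$ the constant threshold cross section is replaced by a logarithmic law, which is derived with an error bound for finite-range potentials as well. For $P=0$ and finite-range potentials, the value $2\pi/k_{\rm so}^2$ is shown to hold generically for every $J$. With a van der Waals tail the total cross section then diverges as $7.17\,(C_6/\hbar v)^{2/5}$, where $v$ is the relative group velocity.

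## I. Introduction

Synthetic spin-orbit coupling has been realized in cold atoms with Raman lasers [1], and there are proposals for generating its isotropic three-dimensional form [2]. With isotropic coupling, the single-particle energy is minimal on a sphere of radius $k_{\rm so}$ in momentum space. Galilean invariance is lost, so a collision depends on the total momentum $P$ of the pair. Two atoms at the band bottom whose momenta enclose an angle $\Theta$ have $P=2k_{\rm so}\cos(\Theta/2)$. A cold normal gas thus samples the whole interval $0\le P\le 2k_{\rm so}$.

The available closed-form scattering solutions concern the single point $P=0$ [3–6]. Guan and Blume [6] covered all energies and mass ratios for zero-range interactions. They named nonzero $P$ and van der Waals interactions as open directions, and later treated finite-range potentials at $P=0$ with a frame transformation and coupled-channel numerics [7]. For $P\neq0$, the zero-range amplitude is known in terms of momentum integrals [8]. Vyasanakere and Shenoy [9] solved the equal-mass singlet bound-state equation numerically and identified $P=2k_{\rm so}$ as the end of binding by arbitrarily weak attraction. The masses and sizes of dimers near $P=0$ have also been studied [9–11].

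Several works on related systems anticipate parts of the threshold physics. Yang and Sachdev [12] summed ladder diagrams for spinless fermions confined to a momentum shell and found one logarithm per azimuthal channel. Hutchinson and Maciejko [13] found a universal threshold $S$ matrix and a stepwise growing cross section for a Rashba electron in two dimensions. Reducing a potential to an operator on the set of dispersion minima is an established tool for bound states [14].

This paper obtains three results, which to our knowledge are new. The main one, Eq. (13), is the elementary solution of the zero-range problem for all $P$, energies and mass ratios. It contains the solution of Ref. [6] as its $P=0$ case. The second, Eq. (23), is the threshold law for $0<P<2k_{\rm so}$, valid for zero-range and finite-range interactions. The third extends the $P=0$ threshold law to all partial waves and gives the exact asymptotics of the van der Waals cross section, Eq. (32).

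Section II sets up the scattering problem. Section III solves it for zero-range interactions. Sections IV and V treat the thresholds for $0<P<2k_{\rm so}$ and $P=0$, and Sec. VI concludes. Two estimates are deferred to the Appendix.

## II. General formalism

We set $\hbar=1$ and write $\lambda=k_{\rm so}>0$. The Hamiltonian is

$$H=\sum_{j=1,2}\frac{\mathbf p_j^2+2\lambda\,\boldsymbol\sigma_j\cdot\mathbf p_j}{2m_j}+V. \tag{1}$$

Let $\mu$ be the reduced mass and $E_r=\lambda^2/(2\mu)$. Define

$$\nu_j=\frac{m_j}{m_1+m_2},\qquad \eta=\nu_2-\nu_1\ge0,\qquad g=\sqrt{\nu_1\nu_2}=\tfrac12\sqrt{1-\eta^2}.$$

The conserved momentum $\mathbf P=\mathbf p_1+\mathbf p_2$ is taken along the $z$ axis, and $\mathbf p=\nu_2\mathbf p_1-\nu_1\mathbf p_2$ is the relative momentum. We use the scaled energy $\varepsilon=2\mu(E+E_r)$ and write $k=\sqrt\varepsilon$. The scaled noninteracting Hamiltonian is

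$$\mathcal H_0=\nu_2(\boldsymbol\sigma_1\cdot\mathbf p_1+\lambda)^2+\nu_1(\boldsymbol\sigma_2\cdot\mathbf p_2+\lambda)^2 .$$

Its eigenstates are $e^{i\mathbf p\cdot\mathbf r}\chi$, where $\chi$ is a product of helicity spinors. If $u_j=\pm p_j$ denotes the eigenvalue of $\boldsymbol\sigma_j\cdot\mathbf p_j$, the energy is

$$\varepsilon=\nu_2(u_1+\lambda)^2+\nu_1(u_2+\lambda)^2 . \tag{2}$$

For $P\le2\lambda$ the lowest threshold is $\varepsilon_{\rm th}=0$, reached at $u_1=u_2=-\lambda$. The minimizing $\mathbf p$ form a sphere for $P=0$, a ring for $0<P<2\lambda$, and a point for $P=2\lambda$. For $P>2\lambda$, the Cauchy–Schwarz inequality and $p_1+p_2\ge P$ give $\varepsilon\ge\varepsilon_{\rm th}=g^2(P-2\lambda)^2$. Equality holds only for collinear momenta with $p_j=\lambda+\nu_j(P-2\lambda)$, and this minimum is nondegenerate.

We consider two types of interaction. A *finite-range* potential is a real, spin-independent, central potential with $|V(r)|\le{\rm const}\,(1+r)^{-6}$. Van der Waals tails are included. Write $2\mu V=\xi\,\mathcal C\,\xi$, where $\xi=|2\mu V|^{1/2}$ and $\mathcal C=\pm1$ is the sign of $V$ (taken as $+1$ where $V=0$). The Lippmann–Schwinger equation gives [15]

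$$T(\mathbf p',\mathbf p)=\big\langle f_{\mathbf p'},[\mathcal C+G(\varepsilon+i0)]^{-1}f_{\mathbf p}\big\rangle,\qquad G(z)=\xi(\mathcal H_0-z)^{-1}\xi, \tag{3}$$

with $f_{\mathbf p}=\xi e^{i\mathbf p\cdot\mathbf r}\chi$. Helicity labels are suppressed.

A *zero-range* interaction is specified by a spin matrix $a$ that equals $a_s\ne0$ on the singlet and $a_t\ne0$ on the triplet. The model of Ref. [6] has $a_s=a_t$. As usual, we impose a cutoff $p<\Lambda$, take the inverse bare coupling to be $(a^{-1}-2\Lambda/\pi)/(4\pi)$, and let $\Lambda\to\infty$. Equation (3) then holds in the four-dimensional spin space with $f_{\mathbf p}=\chi$, $\mathcal C=a^{-1}/(4\pi)$ and $G=R/(4\pi)$, where

$$R(z)=\lim_{\Lambda\to\infty}\left[4\pi\int_{p<\Lambda}\frac{d^3p}{(2\pi)^3}(\mathcal H_0-z)^{-1}-\frac{2\Lambda}{\pi}\right]. \tag{4}$$

The relative group velocity is $v=|\nabla_{\mathbf p}\varepsilon|/(2\mu)$. For distinguishable particles, the differential and total cross sections are given by

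$$d\sigma=\frac{\pi}{\mu v}|T(\mathbf p',\mathbf p)|^2\,\delta(\varepsilon'-\varepsilon)\frac{d^3p'}{(2\pi)^3},\qquad \sigma v=-\frac1\mu\,{\rm Im}\,T(\mathbf p,\mathbf p). \tag{5}$$

## III. Zero-range interactions and arbitrary $P$

This section evaluates Eq. (4). We take $P>0$ and $z=-\kappa^2$ with ${\rm Re}\,\kappa>0$. Scattering energies correspond to $\kappa\to-ik$.

We use $u_1$, $u_2$ and the azimuth $\phi$ of $\mathbf p$ as integration variables. The four helicity combinations fill the four quadrants of the $(u_1,u_2)$ plane, and $d^3p=|u_1u_2|\,du_1du_2d\phi/P$. The allowed region $\mathcal D$ is $\big||u_1|-|u_2|\big|\le P\le|u_1|+|u_2|$. The azimuthal average of the projector $\chi\chi^\dagger$ is $N/(u_1u_2)$, where

$$N=\tfrac14\Big[(u_1+\sigma_{1z}p_{1z})(u_2+\sigma_{2z}p_{2z})-\tfrac12p_\perp^2(\sigma_{1x}\sigma_{2x}+\sigma_{1y}\sigma_{2y})\Big]. \tag{6}$$

Here $p_{1z}=(P^2+u_1^2-u_2^2)/(2P)$, $p_{2z}=P-p_{1z}$ and $p_\perp^2=u_1^2-p_{1z}^2$. Thus $N$ is a polynomial in $u_1$ and $u_2$, defined on the entire plane.

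The measure and the projector together leave a factor ${\rm sgn}(u_1u_2)$. The key step is the identity

$${\rm sgn}(u_1u_2)\,\mathbf 1_{\mathcal D}=\mathbf 1_{\{|u_1-u_2|<P\}}-\mathbf 1_{\{|u_1+u_2|<P\}}, \tag{7}$$

which holds up to boundary lines and is verified by taking the two signs of $u_1u_2$ in turn. It turns the sum over helicity bands into two integrals over infinite straight strips.

Label the strips $A$ ($\tau=1$) and $B$ ($\tau=-1$). At $P=0$ they reduce to branches A and B of Ref. [6]. In each strip set

$$u_1=t+\nu_1Pc,\qquad \tau u_2=t-\nu_2Pc,\qquad -1<c<1 .$$

Then $du_1du_2=P\,dt\,dc$, and Eq. (2) becomes

$$\varepsilon-z=(t+b)^2+q^2,\qquad q=\sqrt{\kappa^2+g^2(Pc+\delta)^2},\quad{\rm Re}\,q>0. \tag{8}$$

The constants are $(b,\delta)=(\lambda,0)$ in strip $A$ and $(\eta\lambda,2\lambda)$ in strip $B$. The integral term in Eq. (4) now reads

$$\frac1\pi\sum_{A,B}\int_{-1}^1dc\int dt\,\frac{\tau N}{(t+b)^2+q^2}. \tag{9}$$

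With $s=u_1+\tau u_2=2t-\eta Pc$, the ingredients of $N$ factorize:

$$u_1\pm p_{1z}=\tfrac12(s\pm P)(1\pm c),\qquad \tau u_2\pm p_{2z}=\tfrac12(s\pm P)(1\mp c),$$

and $p_\perp^2=(s^2-P^2)(1-c^2)/4$. We use the basis $|1\rangle=|{\uparrow\uparrow}\rangle$, $|{-1}\rangle=|{\downarrow\downarrow}\rangle$, $|S\rangle=(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)/\sqrt2$ and $|0\rangle=(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$. The matrix $\tau N$ has two scalar blocks, for $|{\pm1}\rangle$, and one block for $(|S\rangle,|0\rangle)$:

$$A:\quad \frac{(1-c^2)(s\pm P)^2}{16},\qquad \frac{s^2-P^2}{8}\begin{pmatrix}1&c\\c&c^2\end{pmatrix}, \tag{10}$$

$$B:\quad \frac{(1\pm c)^2(s^2-P^2)}{16},\qquad \frac{1-c^2}{8}\begin{pmatrix}P^2&Ps\\Ps&s^2\end{pmatrix}. \tag{11}$$

Every entry is at most quadratic in $t$.

Since $p^2=t^2-g^2P^2(1-c^2)$, the cutoff is $|t|<\Lambda+O(1/\Lambda)$ and is symmetric in $t$. For a polynomial $n(t)=n_2t^2+n_1t+n_0$, division by the denominator gives

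$$\frac1\pi\int_{-\Lambda}^{\Lambda}\frac{n(t)\,dt}{(t+b)^2+q^2}=\frac{2\Lambda}{\pi}n_2+\frac{n(-b+iq)+n(-b-iq)}{2q}+o(1). \tag{12}$$

The $t^2$ coefficients of Eqs. (10) and (11), added and integrated over $c$, give the identity matrix. The divergent term therefore cancels the subtraction in Eq. (4) exactly.

The finite term of Eq. (12) replaces $s$ by $-X$ and $s^2$ by $Z$, where in each strip

$$X=2b+\eta Pc,\qquad Z=X^2-4q^2 .$$

The nonzero elements of $R$ are thus

$$\begin{aligned}
R_{\pm1}&=\frac1{16}\int_{-1}^1dc\left[\frac{(1-c^2)(Z_A\mp2PX_A+P^2)}{q_A}+\frac{(1\pm c)^2(Z_B-P^2)}{q_B}\right],\\
R_{SS}&=\frac18\int_{-1}^1dc\left[\frac{Z_A-P^2}{q_A}+\frac{(1-c^2)P^2}{q_B}\right],\\
R_{S0}=R_{0S}&=\frac18\int_{-1}^1dc\left[\frac{c\,(Z_A-P^2)}{q_A}-\frac{(1-c^2)PX_B}{q_B}\right],\\
R_{00}&=\frac18\int_{-1}^1dc\left[\frac{c^2(Z_A-P^2)}{q_A}+\frac{(1-c^2)Z_B}{q_B}\right].
\end{aligned}\tag{13}$$

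These integrals are elementary. In the variable $y=g(Pc+\delta)$, each numerator is a polynomial of degree at most four and $q=Q(y)\equiv\sqrt{\kappa^2+y^2}$. The antiderivatives $F_n$ of $y^n/Q$ are

$$F_0=L(y)\equiv\ln\frac{y+Q}{\kappa},\qquad F_1=Q,\qquad nF_n=y^{n-1}Q-(n-1)\kappa^2F_{n-2}. \tag{14}$$

They are evaluated between $y=g(\delta-P)$ and $y=g(\delta+P)$.

This solves the scattering problem at all energies. For any incoming and outgoing states,

$$T=4\pi\,\chi'^\dagger(a^{-1}+R)^{-1}\chi,\qquad \sigma v=-\frac{4\pi}{\mu\,u_1u_2}\,{\rm Im\,Tr}\big[(a^{-1}+R)^{-1}N\big], \tag{15}$$

where $u_j$ and $N$ refer to the incoming state. Unequal couplings $\lambda_1$ and $\lambda_2$ require only the replacements $b=\nu_2\lambda_1+\tau\nu_1\lambda_2$ and $\delta=\lambda_1-\tau\lambda_2$.

The element $R_{S0}$ vanishes for equal masses. For identical fermions one then keeps the singlet, for identical bosons the triplet, and in both cases the total cross section is doubled. With $Y=P/2$, the equal-mass singlet element is

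$$\begin{aligned}R_{SS}=\frac1{2Y}\Big\{&\big(\lambda^2-Y^2-\tfrac12\kappa^2\big)\big[2L(Y)-L(\lambda+Y)+L(\lambda-Y)\big]-YQ(Y)\\&+\tfrac12(3\lambda-Y)\,Q(\lambda+Y)-\tfrac12(3\lambda+Y)\,Q(\lambda-Y)\Big\}.\end{aligned} \tag{16}$$

Two limits check Eq. (13). For $\lambda=0$ it gives $R=-\sqrt{\kappa^2+g^2P^2}$, as Galilean invariance requires. For $P\to0$ it gives $R_{S0}=0$ and

$$R_{SS}=\frac{\lambda^2-\kappa^2}{\kappa},\qquad R_{00}=R_{\pm1}=\frac{\lambda^2-\kappa^2}{3\kappa}+\frac{2(\eta^2\lambda^2-\kappa_B^2)}{3\kappa_B}, \tag{17}$$

with $\kappa_B^2=\kappa^2+(1-\eta^2)\lambda^2$. For $a_s=a_t$, the ratios $-{\rm Im}\,R/(a_s^{-1}+{\rm Re}\,R)$ are precisely the tangents of the $J=0$ and $J=1$ effective phase shifts of Ref. [6]. Equation (15) then yields $\sigma\to8\pi/\lambda^2$ at threshold.

We now count bound states. For real $z<\varepsilon_{\rm th}$, the matrix $R$ is Hermitian and $dR/dz$ is positive definite by Eq. (4). Moreover, $R\simeq-\kappa$ as $z\to-\infty$. Each eigenvalue of $a^{-1}+R$ thus rises monotonically from $-\infty$. The number of dimers equals the number of eigenvalues that become positive below threshold. For $P=0$ all four diverge to $+\infty$, so there are four dimers.

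For $0<P<2\lambda$ we have $q_B>0$ at $\kappa=0$, and the only singularity comes from $c=0$ in strip $A$. It gives $R_{\pm1}\simeq\rho_{\pm1}\ln\kappa^{-2}$ and $R_{SS}\simeq\rho_S\ln\kappa^{-2}$, with

$$\rho_{\pm1}=\frac{(2\lambda\mp P)^2}{16gP},\qquad \rho_S=\frac{4\lambda^2-P^2}{8gP}. \tag{18}$$

The elements $R_{S0}$ and $R_{00}$ stay finite. Three eigenvalues therefore diverge, and the fourth tends to $a_t^{-1}+R_{00}(0)$. The last value follows from Eq. (13) with $q_A=gP|c|$ and $q_B=g(2\lambda+Pc)$. Hence three dimers always exist, and a fourth exists if and only if

$$\frac1{a_t}>-R_{00}(0)=\frac{(3-2\eta^2)P^2-8\lambda^2}{16gP}+\frac{(1-2\eta^2)\lambda}{3g}. \tag{19}$$

For equal masses and $1/a_t=0$, the fourth dimer dissolves at $P=(2\sqrt{70}-8)\lambda/9\approx0.97\lambda$.

For $P=2\lambda$, $\rho_1$ and $\rho_S$ vanish. The endpoint $c=-1$ of strip $B$ cancels half of the remaining logarithm, leaving $R_{-1}\simeq(\lambda/4g)\ln\kappa^{-2}$. All other elements are finite, so one dimer survives for arbitrarily weak attraction. For $P>2\lambda$, all of $R$ is finite at the nondegenerate minimum, and sufficiently weak attraction does not bind.

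For equal masses and $Y>\lambda$, setting $\kappa^2=-(Y-\lambda)^2$ in Eq. (16) shows that the singlet dimer exists if and only if $1/a_s>1/a_c$, where

$$\begin{aligned}\frac{2Y}{a_c}={}&\frac{(Y-\lambda)(Y+3\lambda)}{2}\ln\frac{\big[Y+\sqrt{\lambda(2Y-\lambda)}\big]^2}{(Y-\lambda)(\sqrt Y+\sqrt\lambda)^2}\\&+Y\sqrt{\lambda(2Y-\lambda)}+(Y-3\lambda)\sqrt{\lambda Y}.\end{aligned} \tag{20}$$

This gives $a_c\to-2/\lambda$ as $P\to2\lambda$, a zero of $1/a_c$ near $P=2.31\lambda$, and $a_c\simeq(\lambda P)^{-1/2}$ for large $P$. All three features agree with the boundary computed in Ref. [9], whose coupling constant is $\sqrt3\,k_{\rm so}$.

Table I collects the four regimes. For $P\ge2\lambda$, the spinor $\chi$ tends to $|{-1}\rangle$ at threshold, so Eq. (15) is governed by $R_{-1}$. This gives the last two rows; for $P>2\lambda$, ${\rm Im}\,R_{-1}$ has the square-root onset of a nondegenerate minimum. The second row is derived in the next section.

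| Total momentum | Minima | Dimers present for all $a_s,a_t$ | Leading threshold behavior |
|---|---|---|---|
| $P=0$ | sphere | 4 | $\sigma\to8\pi/\lambda^2$ |
| $0<P<2\lambda$ | ring | 3 | $\sigma v\simeq12\pi^2gP/[\mu\lambda^2\ln^2(\varepsilon/\lambda^2)]$ |
| $P=2\lambda$ | point | 1 | $\sigma v\simeq16\pi^2g/[\mu\lambda\ln^2(\varepsilon/\lambda^2)]$ |
| $P>2\lambda$ | point | 0 | $\sigma v\propto(\varepsilon-\varepsilon_{\rm th})^{1/2}$ |

*Table I. Zero-range interactions, distinguishable particles. The last column excludes scattering lengths for which an eigenvalue of $a^{-1}+R$ tends to zero at threshold.*

## IV. Threshold behavior for $0<P<2k_{\rm so}$

This section applies to both types of interaction. Let $f_\phi$ be $f_{\mathbf p}$ on the ring of minima, with the phase convention $f_\phi=e^{-iJ_z\phi}f_0$. Define a map $\Gamma$ into $L^2(d\phi/2\pi)$ by

$$(\Gamma\psi)(\phi)=\sqrt{C_P}\,\langle f_\phi,\psi\rangle,\qquad C_P=\frac{\lambda^2}{4\pi gP}.$$

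The Appendix shows that, in operator norm,

$$G(\varepsilon+i0)=\ell\,\Gamma^\dagger\Gamma+G_0+O(k),\qquad \ell=\ln(\varepsilon_0/\varepsilon)+i\pi. \tag{21}$$

The scale $\varepsilon_0>0$ is arbitrary, and $G_0$ is compact, Hermitian and independent of the energy.

We assume that $\mathcal M=(\mathcal C+G_0)^{-1}$ exists for some $\varepsilon_0$. For a finite-range potential, $G_0$ is proportional to the overall strength of $V$ and $\mathcal C^2=1$. By compactness, the assumption excludes at most a discrete set of strengths. For zero-range interactions it holds whenever $a_t^{-1}+R_{00}(0)\ne0$.

The operator $W=\Gamma\mathcal M\Gamma^\dagger$ is Hermitian and of trace class, since $\Gamma$ is Hilbert–Schmidt. By axial symmetry its eigenfunctions are $e^{im\phi}$, where $m$ is the eigenvalue of $J_z$. Call its eigenvalues $w_m$. Direct multiplication confirms that

$$(\mathcal C+G_0+\ell\,\Gamma^\dagger\Gamma)^{-1}=\mathcal M-\ell\,\mathcal M\Gamma^\dagger(1+\ell W)^{-1}\Gamma\mathcal M. \tag{22}$$

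For real $w$ we have $|1+\ell w|\ge|\ell|\,|{\rm Im}\,\ell^{-1}|=\pi/|\ell|$. The operator in Eq. (22) thus has norm $O(|\ell|^2)$. By a Neumann series, the $O(k)$ term of Eq. (21) changes it by $O(k|\ell|^4)$. On the energy shell we also have $f_{\mathbf p}=f_\phi+O(k)$.

Placing Eq. (22) between $\Gamma$ and $\Gamma^\dagger$ gives $W(1+\ell W)^{-1}$. The diagonal of the kernel of this operator is independent of $\phi$ and so equals its trace. Therefore

$$T(\mathbf p,\mathbf p)=\frac1{C_P}\sum_m\frac{w_m}{1+\ell w_m}+O(k|\ell|^4).$$

With $\varepsilon_m=\varepsilon_0e^{1/w_m}$, Eq. (5) becomes

$$\sigma v=\frac{4\pi^2gP}{\mu\lambda^2}\sum_{m:\,w_m\ne0}\frac{1}{\ln^2(\varepsilon/\varepsilon_m)+\pi^2}+O\!\left(k\ln^4\frac{\lambda}{k}\right). \tag{23}$$

The interaction enters only through the scales $\varepsilon_m$. Each term has the form familiar from two-dimensional scattering [16]. The corresponding ladder sum of Ref. [12] involves a bare shell interaction and a cutoff. Equation (23) holds for the full two-body problem, with cutoff-independent scales and a controlled remainder.

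For zero-range interactions, exactly three terms contribute, $m=0,\pm1$. They correspond to the three logarithms in Eq. (18), and their scales follow from the $\kappa\to0$ limit of Eq. (13):

$$\begin{aligned}
a_t^{-1}+R_{\pm1}&=\rho_{\pm1}\ln(\varepsilon_{\pm1}/\kappa^2)+o(1),\\
a_s^{-1}+R_{SS}-\frac{R_{S0}^2}{a_t^{-1}+R_{00}}&=\rho_S\ln(\varepsilon_S/\kappa^2)+o(1).
\end{aligned}$$

Here $\varepsilon_S$ is the scale of the $m=0$ term. For equal masses, Eq. (16) gives

$$\varepsilon_S=P^2\,\frac{2\lambda-P}{2\lambda+P}\,\exp\!\left[\frac{P\,(4/a_s+4\lambda-P)}{4\lambda^2-P^2}\right]. \tag{24}$$

The leading term of Eq. (23), listed in Table I, is independent of $a_s$ and $a_t$. Because $v$ is of order $k/\mu$, the cross section diverges like $1/(k\ln^2k)$. The limits $P\to0$ and $\varepsilon\to0$ therefore do not commute.

The two limits are joined by a universal function. Let $k,P\to0$ with $\zeta=gP/k$ and the scattering lengths fixed, and put $I_n=\int_{-1}^1c^n\,dc/q_A$. In the basis $(|1\rangle,|{-1}\rangle,|S\rangle,|0\rangle)$, Eq. (13) gives

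$$a^{-1}+R=\frac{\lambda^2}{4}\,{\rm diag}\,(I_0-I_2,\;I_0-I_2,\;2I_0,\;2I_2)+O(1).$$

The displayed entries are of order $1/k$. By Eq. (10), an incoming state with $c_0=(u_1-u_2)/P$ has the weights $(1-c_0^2,\,1-c_0^2,\,2,\,2c_0^2)/4$ to leading order. Hence

$$\sigma v\simeq-\frac{4\pi}{\mu\lambda^2}\,{\rm Im}\left[\frac{2(1-c_0^2)}{I_0-I_2}+\frac1{I_0}+\frac{c_0^2}{I_2}\right]. \tag{25}$$

Here $gPI_0=2i\arcsin\zeta$ for $\zeta<1$ and $gPI_0=2\,{\rm arcosh}\,\zeta+i\pi$ for $\zeta>1$, and $I_2$ follows from Eq. (14). Equation (25) reduces to $\sigma=8\pi/\lambda^2$ for $\zeta\to0$ and to the logarithmic law for large $\zeta$. The constant cross section of Ref. [6] is thus confined to $gP\ll k$.

A finite-range potential can behave quite differently. Suppose that $V(r)<0$ for all $r>r_0$, and let $\psi_m$ be $\Gamma^\dagger e^{im\phi}$ normalized to one. Its density is proportional to $|V(r)|\sum_{M_S}|\chi_{M_S}|^2J^2_{m-M_S}(p_\perp r_\perp)$, where $\chi_{M_S}$ is the part of $\chi$ with spin projection $M_S$.

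On bounded intervals the Bessel functions obey $J_n(x)=(x/2)^n[1+O(1/n)]/n!$ for large $n$. The weight of $\psi_m$ in $r<r_0$ therefore vanishes as $|m|\to\infty$, and $\langle\psi_m,\mathcal C\psi_m\rangle\to-1$. The operator $\mathcal M-\mathcal C=-\mathcal CG_0\mathcal M$ is compact and the $\psi_m$ are orthonormal, so $\langle\psi_m,\mathcal M\psi_m\rangle\to-1$ as well.

It follows that $w_m\to0$ from below and $\varepsilon_m\to0$. An attractive tail thus produces infinitely many cross section resonances that accumulate at threshold. At each of them $\sigma v\ge4gP/(\mu\lambda^2)-o(1)$, whereas $\sigma v\to0$ in the zero-range model.

## V. Threshold behavior for $P=0$

We now consider finite-range potentials at $P=0$. In the lowest band, write $\mathbf p=(\lambda+x)\mathbf n$ with $\mathbf n$ a unit vector, so that $\varepsilon=x^2$. The spinor can be chosen as

$$\chi(\mathbf n)=\tfrac1{\sqrt2}\big[1-\tfrac12\mathbf n\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\big]|S\rangle,\qquad \chi(\mathbf n)^\dagger\chi(\mathbf n')=\tfrac12(1+\mathbf n\cdot\mathbf n').$$

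Define maps into the square-integrable functions on the unit sphere by

$$(\Gamma_x\psi)(\mathbf n)=(2\pi)^{-3/2}(\lambda+x)\langle f_{(\lambda+x)\mathbf n},\psi\rangle.$$

Since $r\xi$ is square integrable, $\Gamma_x=\Gamma_0+O(x)$ in the Hilbert–Schmidt norm $\|\cdot\|_2$.

Near threshold the open channels are the two spheres $x=\alpha k$, $\alpha=\pm1$. We have

$$G(k^2+i0)=G_H(k)+\frac{i\pi}{2k}\sum_\alpha\Gamma_{\alpha k}^\dagger\Gamma_{\alpha k}.$$

The Appendix shows that the Hermitian part $G_H(k)$ is compact and norm continuous up to $k=0$. We assume that $\mathcal C+G_H(0)$ is invertible, which again excludes at most a discrete set of potential strengths. With $\mathcal M(k)=[\mathcal C+G_H(k)]^{-1}$, Eq. (3) is equivalent to

$$\mathcal K_{\beta\alpha}=-\frac{\pi}{2k}\Gamma_{\beta k}\mathcal M(k)\Gamma_{\alpha k}^\dagger,\qquad \mathcal S=2(1-i\mathcal K)^{-1}-1. \tag{26}$$

In the basis of even ($e$) and odd ($o$) combinations of the two spheres,

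$$\mathcal K_{ee}=-\frac\pi k\Gamma_0\mathcal M(k)\Gamma_0^\dagger+O(1),\qquad \mathcal K_{eo}=O(1),\qquad \mathcal K_{oo}=O(k). \tag{27}$$

All three estimates hold in $\|\cdot\|_2$, so they control all partial waves at once. By rotational symmetry, $\Gamma_0\mathcal M(k)\Gamma_0^\dagger$ has eigenfunctions $Y_{JM_J}(\mathbf n)$ and eigenvalues $w_J(k)$ that are continuous in $k$.

First fix $J$ and suppose that $w_J(0)\ne0$, which is the analog of $a_s\neq0$. Inverting the $2\times2$ matrix in Eq. (26) gives $\mathcal S^{(J)}\to{\rm diag}(-1,1)$ in the even-odd basis. In the original basis this means $|\mathcal S^{(J)}_{\beta\alpha}-\delta_{\beta\alpha}|\to1$ for all $\alpha$ and $\beta$. In the normalization of Ref. [6], the partial cross sections therefore obey

$$\sigma^{(J)}_{\alpha\beta}=\frac{2\pi}{(\lambda+\alpha k)^2}\big|\mathcal S^{(J)}_{\beta\alpha}-\delta_{\beta\alpha}\big|^2\longrightarrow\frac{2\pi}{k_{\rm so}^2}. \tag{28}$$

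The universal value is thus not tied to zero range or to $J\le1$. It is the three-dimensional counterpart of the Rashba result of Ref. [13].

The limit (28) is not uniform in $J$, so the total cross section needs a separate argument. Let $\Pi_\alpha$ project on sphere $\alpha$. Equation (5) and rotational invariance give

$$\sigma_\alpha=\frac{\pi}{(\lambda+\alpha k)^2}\|(\mathcal S-1)\Pi_\alpha\|_2^2.$$

For Hermitian $\mathcal K$ and $\mathcal K'$, the resolvent identity implies $\|\mathcal S-\mathcal S'\|_2\le2\|\mathcal K-\mathcal K'\|_2$. Keeping only the first term of $\mathcal K_{ee}$ therefore changes $\mathcal S$ by $O(1)$ in this norm. With $\tan\delta_J=-\pi w_J(k)/k$, we obtain

$$\sigma_\alpha=\frac{2\pi}{(\lambda+\alpha k)^2}\left\{\Big[\sum_J(2J+1)\sin^2\delta_J\Big]^{1/2}+O(1)\right\}^2. \tag{29}$$

Now assume that $r^6V(r)\to-C_6<0$ as $r\to\infty$, and let $\psi_J=\Gamma_0^\dagger Y_{J0}$. Expanding the plane waves in spherical Bessel functions and using the spinor overlap given above, one finds

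$$\langle\psi_J,\mathcal C\psi_J\rangle=\frac{2\mu\lambda^2}{\pi}\int_0^\infty V(r)\left[j_J^2+\frac{J\,j_{J-1}^2+(J+1)\,j_{J+1}^2}{2J+1}\right]r^2dr. \tag{30}$$

The Bessel functions have argument $\lambda r$. The same formula with $|V|$ gives $\|\psi_J\|^2$.

Any bounded range of $r$ contributes less than every power of $1/J$. The tail is evaluated with [17]

$$\int_0^\infty\frac{j_l^2(x)}{x^4}dx=\frac{3\pi}{(2l+5)(2l+3)(2l+1)(2l-1)(2l-3)},\qquad l\ge2.$$

Both $\|\psi_J\|^2$ and $-\langle\psi_J,\mathcal C\psi_J\rangle$ are therefore asymptotic to $3\mu C_6\lambda^5/(8J^5)$.

The operators $\mathcal M(k)-\mathcal C$ form a norm-continuous family of compact operators on a closed interval of $k$, and the $\psi_J$ are mutually orthogonal. Their expectation values in $\psi_J$ are thus $o(\|\psi_J\|^2)$, uniformly in $k$. Using $v=k/\mu$, we conclude that, as $J\to\infty$ and uniformly for small $k$,

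$$\tan\delta_J=\Big(\frac{J_*}{J}\Big)^5[1+o(1)],\qquad J_*=\lambda\Big(\frac{3\pi C_6}{8v}\Big)^{1/5}. \tag{31}$$

In particular, $w_J(0)\ne0$ for all large $J$.

As $k\to0$, any finite set of $J$ contributes only $O(1)$ to the sum in Eq. (29). The remainder is a Riemann sum, asymptotic to

$$J_*^2\int_0^\infty\frac{2x\,dx}{1+x^{10}}=\frac{\pi J_*^2}{5\sin(\pi/5)}.$$

Restoring $\hbar$, we find for either incoming sphere

$$\sigma\simeq\frac{2\pi^2}{5\sin(\pi/5)}\left(\frac{3\pi C_6}{8\hbar v}\right)^{2/5}\approx7.17\left(\frac{C_6}{\hbar v}\right)^{2/5}. \tag{32}$$

The total cross section diverges as $(E+E_r)^{-1/5}$. As a function of $v$, it is independent of $k_{\rm so}$, the masses and the short-range part of the potential.

The power $2/5$ is known from semiclassical collisions without spin-orbit coupling, where the coefficient is $8.08$ [18]. Here it appears at threshold, because $v$ vanishes while the wavelength $2\pi/\lambda$ stays finite. The coefficient differs because the Born integral determines $\tan\delta_J$ and not $\delta_J$.

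## VI. Conclusion

The zero-range scattering problem with isotropic spin-orbit coupling has an elementary solution at every total momentum. The reason is Eq. (7), which recombines the four helicity bands into two strips on which the energy is a sum of two squares. The solution gives the differential and total cross sections, the bound-state conditions, and the crossover between the $P=0$ threshold law of Ref. [6] and the logarithmic law for $0<P<2k_{\rm so}$.

For finite-range potentials, the threshold laws hold channel by channel, but infinitely many channels take part. With an attractive van der Waals tail, the total cross section diverges as a power at $P=0$ and has an infinite sequence of resonances for $0<P<2k_{\rm so}$.

The finite-range results assume a bounded potential and exclude a discrete set of potential strengths. They are asymptotic statements. For example, Eq. (32) requires $J_*\gg1$, that is, $k/\lambda\ll2\mu C_6\lambda^4$. This is a very low energy when $1/k_{\rm so}$ greatly exceeds the van der Waals length.

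Equation (13) is also the exact vacuum pair propagator. It can serve as input for virial coefficients, kinetic equations and three-body calculations, all of which involve pairs with nonzero $P$.

## Appendix: Expansion of $G(z)$ near threshold

The decay of $V$ makes $(1+r)^{5/4}\xi$ square integrable. Since $|e^{iy}-1|\le2|y|^{1/4}$, the vector $f_{\mathbf p}$ is differentiable near the minima, and its derivative is Hölder continuous with exponent $1/4$.

Split $G(z)$ into the contribution of a small neighborhood of the minima and the rest. The rest has the form $\xi\,b_z(\mathbf p)\,\xi$, with $b_z$ bounded and vanishing at infinity. It is compact, analytic near $z=0$, and Hermitian for real $z$. For zero-range interactions the rest includes the subtraction in Eq. (4) and has the same properties.

*Ring.* Use $\mathbf x=(t+\lambda,\,gPc)$ in strip $A$, so that $\varepsilon=|\mathbf x|^2$. The neighborhood $|\mathbf x|<x_0$ contributes

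$$\int\frac{F(\mathbf x)\,d^2x}{|\mathbf x|^2-z},\qquad F(\mathbf x)=\frac{|u_1u_2|}{(2\pi)^3gP}\int d\phi\,|f_{\mathbf p}\rangle\langle f_{\mathbf p}|.$$

The function $F$ is Lipschitz, and $\pi F(0)=\Gamma^\dagger\Gamma$. Let $D(\varrho)$ be the average of $F(\mathbf x)-F(0)$ over the circle $|\mathbf x|^2=\varrho$. The contribution equals

$$\Gamma^\dagger\Gamma\,\ln\frac{x_0^2-z}{-z}+\pi\int_0^{x_0^2}\frac{D(\varrho)\,d\varrho}{\varrho-z}.$$

Extended by zero to $\varrho<0$, $D$ is Hölder continuous with exponent $1/2$. The Plemelj–Privalov theorem [19] states that the Cauchy integral of a Hölder function with exponent below one has the same Hölder exponent up to the cut, away from the endpoints. Applied to matrix elements, it shows that the last integral equals its Hermitian value at $z=0$ plus $O(|z|^{1/2})$. This proves Eq. (21).

*Sphere.* The neighborhood $|x|<x_0$ contributes to $G_H(k)$ the principal value of $\int_{-x_0}^{x_0}\Gamma_x^\dagger\Gamma_x\,dx/(x^2-k^2)$. Put

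$$D(x)=\Gamma_x^\dagger\Gamma_x+\Gamma_{-x}^\dagger\Gamma_{-x}-2\Gamma_0^\dagger\Gamma_0 .$$

Then $D'(x)=O(x^{1/4})$ and $D(x)=O(x^{5/4})$. The contribution is

$$\frac{\Gamma_0^\dagger\Gamma_0}{k}\ln\frac{x_0-k}{x_0+k}+{\rm P}\!\int_0^{x_0}\frac{D(x)\,dx}{x^2-k^2}.$$

The first term tends to $-2\Gamma_0^\dagger\Gamma_0/x_0$. On $[0,2k]$, the function $D(x)/(x+k)$ has Lipschitz constant $O(k^{-3/4})$, and the principal value of $\int_0^{2k}dx/(x-k)$ is zero. This interval therefore contributes $O(k^{1/4})$. On $[2k,x_0]$ the integrand is bounded by a constant times $x^{-3/4}$, and dominated convergence applies. Hence $G_H(k)$ converges in norm as $k\to0$. Continuity for $k>0$ follows from the Plemelj–Privalov theorem. All operators involved are norm limits of compact operators and so are compact.

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

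[2] B. M. Anderson, G. Juzeliūnas, V. M. Galitski, and I. B. Spielman, Phys. Rev. Lett. **108**, 235301 (2012).

[3] X. Cui, Phys. Rev. A **85**, 022705 (2012).

[4] H. Duan, L. You, and B. Gao, Phys. Rev. A **87**, 052708 (2013).

[5] S.-J. Wang and C. H. Greene, Phys. Rev. A **91**, 022706 (2015).

[6] Q. Guan and D. Blume, Phys. Rev. A **94**, 022706 (2016); arXiv:1608.05753.

[7] Q. Guan and D. Blume, Phys. Rev. A **95**, 020702(R) (2017); arXiv:1701.03979.

[8] L. Zhang, Y. Deng, and P. Zhang, Phys. Rev. A **87**, 053626 (2013).

[9] J. P. Vyasanakere and V. B. Shenoy, New J. Phys. **14**, 043041 (2012); arXiv:1108.4872.

[10] L. He and X.-G. Huang, Phys. Rev. B **86**, 014511 (2012).

[11] R. N. Kalkan and M. Iskin, arXiv:2608.21110 (2026).

[12] K. Yang and S. Sachdev, Phys. Rev. Lett. **96**, 187001 (2006); arXiv:cond-mat/0511641.

[13] J. Hutchinson and J. Maciejko, Phys. Rev. B **93**, 245309 (2016); Phys. Rev. B **96**, 125304 (2017).

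[14] C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010); K. Pankrashkin, arXiv:0710.4790.

[15] D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (American Mathematical Society, 1992).

[16] K. Chadan, N. N. Khuri, A. Martin, and T. T. Wu, Phys. Rev. D **58**, 025014 (1998).

[17] *NIST Digital Library of Mathematical Functions*, Eq. 10.22.57.

[18] H. S. W. Massey and C. B. O. Mohr, Proc. R. Soc. London A **144**, 188 (1934); L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §127.

[19] N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, 1953), Chap. 2.
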